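\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CS}{\textsf{CountSketch}}
\newcommand{\AMS}{\textsf{AMS}}

\title{Tracking the $\ell_2$ Norm: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{$\ell_2$ tracking problem} asks for an estimate of the norm of a stream's frequency vector that is accurate at all times simultaneously. Chou, Lei and Nakkiran showed that \CS{} gives weak tracking with $O(\eps^{-2}\log(1/\delta))$ words and $O(\log(1/\delta))$ update time. Their proof chains over a sequence of nets and uses the Hanson--Wright inequality. We prove the same theorem from one fourth-moment computation and one induction that cuts the stream in two. The proof is self-contained, has explicit constants, and needs only $8$-wise independent signs and a universal hash function. For fully independent signs we show that even the induction is unnecessary: the error of the sketch is an average of martingales, so Doob's inequality applies.
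\end{abstract}

\section{Introduction}

In the \emph{streaming model}, an algorithm reads items $a_1,\dots,a_m\in[n]$ once and in order, with memory far smaller than $n$. The \emph{frequency vector} $f^{(t)}\in\R^n$ counts how often each item occurs among $a_1,\dots,a_t$. The \AMS{} sketch~\cite{AMS96} estimates $\|f^{(m)}\|_2^2$ at the end of the stream. A \emph{tracking} algorithm has to estimate $\|f^{(t)}\|_2^2$ at every time $t$, and fails if any one of its estimates is wrong. The permitted error is $\eps\|f^{(m)}\|_2^2$ in \emph{weak} tracking and $\eps\|f^{(t)}\|_2^2$ in \emph{strong} tracking.

\paragraph{Space and update time}
Tracking of the $\ell_2$ norm was studied in~\cite{HTY14,BCIW16,BCI+17}. Braverman et al.~\cite{BCI+17} proved that \AMS{} gives weak tracking with $O(\eps^{-2})$ rows, but this sketch touches every row at every update. The \CS{} of Charikar, Chen and Farach-Colton~\cite{CCF02} touches only one, and Thorup and Zhang~\cite{TZ04} showed that it gives a one-shot estimate with $O(\eps^{-2})$ rows. Chou, Lei and Nakkiran~\cite{CLN18} proved that it gives weak tracking as well.

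\paragraph{Known proofs}
For linear forms in independent signs, the supremum over a stream was bounded in~\cite{BCIW16} by a comparison with Gaussian processes. Limited independence, which is what makes small space possible, was handled in~\cite{BCI+17} by Dudley's chaining, and Narayanan~\cite{Nar18} sharpened the bounds for linear forms, again using nets. The proof in~\cite{CLN18} writes the error as a quadratic form in the signs and builds a net of matrices at every scale. It then bounds each link of the chain by the Hanson--Wright inequality~\cite{HW71}, a union bound and a tail integral, and sums over the scales. We know of no other proof of their theorem.

\paragraph{Our contributions}
We give a short and elementary proof of the main theorem of~\cite{CLN18}.

\begin{theorem}[\cite{CLN18}]\label{thm:main}
For all $\eps>0$ and $\delta\in(0,1)$, there is an algorithm that provides $\ell_2$ $(\eps,\delta)$-weak tracking on insertion-only streams, using $O(\eps^{-2}\log(1/\delta))$ words and $O(\log(1/\delta))$ update time.
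\end{theorem}

The usual reduction then gives strong tracking.

\begin{corollary}\label{cor:strong}
For streams of length $m$, $\ell_2$ $(\eps,\delta)$-strong tracking is possible with $O(\eps^{-2}(\log(1/\delta)+\log\log m))$ words and $O(\log(1/\delta)+\log\log m)$ update time.
\end{corollary}

The algorithm is unchanged: it outputs the median of independent copies of \CS. To analyze one copy, we cut the stream at the moment when the variance of the error passes half of its final value. Each of the two pieces carries at most half of the variance, hence at most a quarter of the bound on the fourth moment. Two quarters are less than one, and this slack closes an induction. Bisection of this kind is a classical device for partial sums~\cite{Bil68,Ser70,Mor76}. Remark~\ref{rmk:compare} sets out what is borrowed and what is removed.

Section~\ref{sec:prelim} fixes the notation, and Section~\ref{sec:weak} contains the whole analysis behind Theorem~\ref{thm:main}. Section~\ref{sec:doob}, on which nothing else depends, gives the martingale argument for fully independent sketches. Section~\ref{sec:strong} derives Corollary~\ref{cor:strong}, and Section~\ref{sec:conclusion} concludes.

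\section{Preliminaries}\label{sec:prelim}

We set $f^{(t)}_i=|\{s\le t: a_s=i\}|$, so that $f^{(0)}=0$. A word has $\Omega(\log(nm))$ bits, and time is counted in arithmetic operations. In asymptotic bounds we take $\eps\le1$ and $\delta\le1/2$, since larger values only weaken the guarantee. We write $\|X\|_{L^p}=(\E|X|^p)^{1/p}$ for a random variable and $\|B\|_F^2=\sum_{i,j}B_{ij}^2$ for a matrix. Inequalities between matrices are entrywise.

\subsection{$\ell_2$ tracking}

\begin{definition}
An algorithm with outputs $Z_1,\dots,Z_m$ provides \emph{$\ell_2$ $(\eps,\delta)$-weak tracking} if, for every fixed stream,
\[
\Pr\Bigl[\exists t\in[m]:\ \bigl|Z_t-\|f^{(t)}\|_2^2\bigr|>\eps\|f^{(m)}\|_2^2\Bigr]\le\delta .
\]
It provides \emph{$(\eps,\delta)$-strong tracking} if this holds with $\eps\|f^{(t)}\|_2^2$ in place of $\eps\|f^{(m)}\|_2^2$.
\end{definition}

\subsection{\CS}

The sketch uses two random objects, chosen independently of each other:
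\begin{itemize}
\item a hash function $h:[n]\to[k]$ with $\Pr[h(i)=h(j)]\le1/k$ for all $i\ne j$;
\item a vector $\sigma\in\{\pm1\}^n$ of $8$-wise independent uniform signs.
\end{itemize}
These assumptions cover both the fully random and the $8$-wise independent versions in~\cite{CLN18}. The $i$th column of the sketching matrix $\Pi\in\R^{k\times n}$ is $\Pi_i=\sigma_ie_{h(i)}$. At time $t$ the sketch outputs $\|\Pi f^{(t)}\|_2^2$. Its signed error on a vector $x$ is
\begin{equation}\label{eq:error}
\gamma(x):=\|\Pi x\|_2^2-\|x\|_2^2=\sum_{i\ne j}x_ix_j\langle\Pi_i,\Pi_j\rangle
=\sum_{i\ne j:\ h(i)=h(j)}x_ix_j\,\sigma_i\sigma_j .
\end{equation}
The standard implementation takes $O(k)$ words and $O(1)$ time per update; it is recalled in Appendix~\ref{app:impl}.

\section{$O(\eps^{-2})$ rows and $8$-wise independent signs give weak tracking}\label{sec:weak}

We prove the following explicit form of~\cite[Theorem~3.1]{CLN18}.

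\begin{theorem}\label{thm:CS}
On every insertion-only stream, \CS{} with $k$ rows satisfies
\[
\E\max_{t\in[m]}\gamma(f^{(t)})^2\le\frac{676}{k}\,\|f^{(m)}\|_2^4 .
\]
In particular, it provides $\ell_2$ $(\eps,\delta)$-weak tracking whenever $k\ge676\,\eps^{-2}\delta^{-1}$.
\end{theorem}

Theorem~\ref{thm:main} follows by taking a median.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $r$ be the least odd integer with $r\ge2\log_2(1/\delta)$. Run $r$ independent copies of \CS{} with $k=\lceil8\cdot676\,\eps^{-2}\rceil$, and output the median of their estimates. Call a copy \emph{bad} if its error exceeds $\eps\|f^{(m)}\|_2^2$ at some time. Each copy is bad with probability at most $1/8$, so a majority is bad with probability at most $2^r8^{-r/2}=2^{-r/2}\le\delta$. Otherwise the median is accurate at all times. The space is $O(rk)$ words, and linear-time selection~\cite{BFP+73} makes the update time $O(r)$.
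\end{proof}

\subsection{Proof of Theorem~\ref{thm:CS}}

Call an $n\times n$ matrix \emph{admissible} if it is symmetric, has nonnegative entries and has zero diagonal. The first lemma bounds the quadratic form of one such matrix. The second says that the maximum along an increasing sequence costs only a constant factor more.

\begin{lemma}\label{lem:moment}
If $B$ is admissible, then $\|\sigma^\top B\sigma\|_{L^4}\le4\|B\|_F$.
\end{lemma}

\begin{lemma}\label{lem:halving}
If $0=B_0\le B_1\le\dots\le B_m$ are admissible, then
\[
\Bigl\|\max_{0\le t\le m}|\sigma^\top B_t\sigma|\Bigr\|_{L^4}\le26\,\|B_m\|_F .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:CS}]
Fix $h$. Let $(B_t)_{ij}=f^{(t)}_if^{(t)}_j$ if $i\ne j$ and $h(i)=h(j)$, and let $(B_t)_{ij}=0$ otherwise. These matrices are admissible and increase with $t$, and $\gamma(f^{(t)})=\sigma^\top B_t\sigma$ by~\eqref{eq:error}. Apply Lemma~\ref{lem:halving}, use $\|\cdot\|_{L^2}\le\|\cdot\|_{L^4}$, and average over $h$:
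\[
\E\max_t\gamma(f^{(t)})^2\le26^2\,\E_h\|B_m\|_F^2
\le\frac{676}{k}\sum_{i\ne j}\bigl(f^{(m)}_if^{(m)}_j\bigr)^2\le\frac{676}{k}\,\|f^{(m)}\|_2^4 .
\]
By Markov's inequality, weak tracking fails with probability at most $676/(k\eps^2)$.
\end{proof}

\subsection{Proofs of the lemmas}

\begin{proof}[Proof of Lemma~\ref{lem:moment}]
Expand
\[
\E(\sigma^\top B\sigma)^4=\sum_{i_1,\dots,i_8}B_{i_1i_2}B_{i_3i_4}B_{i_5i_6}B_{i_7i_8}\,\E[\sigma_{i_1}\cdots\sigma_{i_8}] .
\]
By $8$-wise independence, the last expectation is $1$ if the eight indices can be matched into equal pairs, and $0$ otherwise. All terms are nonnegative, so we get an upper bound by summing, for each of the $105$ perfect matchings of the eight positions, over all tuples whose matched indices agree. A matching links the four factors $B$ into cycles. Its sum is therefore a product of traces $\tr(B^\ell)$, one for each cycle, with exponents adding up to $4$. Since $\tr B=0$, this product is $0$, or $(\tr B^2)^2=\|B\|_F^4$, or $\tr B^4=\|B^2\|_F^2\le\|B\|_F^4$. Hence $\E(\sigma^\top B\sigma)^4\le105\|B\|_F^4\le(4\|B\|_F)^4$.
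\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:halving}]
We use induction on $m$. The claim is trivial if $B_m=0$, which includes the case $m=0$, so scale to $\|B_m\|_F=1$. Let $s\in[m]$ be the first index with $\|B_s\|_F^2>1/2$. Because $B_s$ and $B_m-B_s$ have nonnegative entries,
\[
\|B_{s-1}\|_F^2\le\tfrac12
\qquad\text{and}\qquad
\|B_m-B_s\|_F^2\le\|B_m\|_F^2-\|B_s\|_F^2\le\tfrac12 .
\]
Define
\[
L=\max_{0\le t<s}|\sigma^\top B_t\sigma|,
\qquad
R=\max_{s\le t\le m}|\sigma^\top(B_t-B_s)\sigma| .
\]
Each is a maximum along a shorter increasing sequence of admissible matrices that starts at $0$. By induction, $\E L^4$ and $\E R^4$ are both at most $26^4/4$, and so
\[
\E\max(L,R)^4\le\E L^4+\E R^4\le26^4/2 .
\]
For every $t$ we have $|\sigma^\top B_t\sigma|\le|\sigma^\top B_s\sigma|+\max(L,R)$. The triangle inequality and Lemma~\ref{lem:moment} now give
\[
\Bigl\|\max_t|\sigma^\top B_t\sigma|\Bigr\|_{L^4}\le4+26\cdot2^{-1/4}<26 . \qedhere
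\]
\end{proof}

\begin{remark}\label{rmk:compare}
The matrices $B_t$ and the bound on $\E_h\|B_m\|_F^2$ are taken from~\cite{CLN18}. The superadditivity of squared norms along a stream is the fact that underlies the nets in~\cite{BCI+17,CLN18}. Lemma~\ref{lem:moment} is a small special case of Bonami's inequality~\cite{Bon70}, and the induction follows the bisection method of Billingsley, Serfling and M\'oricz~\cite{Bil68,Ser70,Mor76}.

The recursion still passes through many scales, but only one cut ever has to be examined. This removes the nets and their cardinalities, the count of links, the Hanson--Wright inequality, the tail integrals, and the choice of thresholds that makes the series over scales converge. The induction also bounds a higher moment of the maximum, so the linear dependence of $k$ on $1/\delta$ is immediate. Markov's inequality applied to the first-moment bound of~\cite{CLN18} would give a worse dependence.
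\end{remark}

\section{With independent columns, the error is an average of martingales}\label{sec:doob}

When an item recurs, its old sign is used again, so $\gamma(f^{(t)})$ is in general not a martingale. This obstacle disappears if all copies of each item arrive together. We show that every stream is an average of streams of that kind. We use Doob's inequality~\cite{Doo53}: if $M_0,\dots,M_m$ is a martingale and $p>1$, then $\|\max_t|M_t|\|_{L^p}\le\frac{p}{p-1}\|M_m\|_{L^p}$.

\begin{theorem}\label{thm:doob}
Let $\Pi$ be any random matrix whose columns are independent unit vectors of mean zero, and let $\gamma(x)=\|\Pi x\|_2^2-\|x\|_2^2$. For every insertion-only stream and every $p>1$,
\[
\Bigl\|\max_{t\in[m]}|\gamma(f^{(t)})|\Bigr\|_{L^p}\le\frac{p}{p-1}\,\|\gamma(f^{(m)})\|_{L^p}.
\]
\end{theorem}

\begin{proof}
Discard the items that never occur. For each remaining item $i$, independently, let $\tau_i$ be a uniformly random one of its arrival times. Put $y^{(t)}_i=f^{(m)}_i\mathbf 1[\tau_i\le t]$, so that $\E_\tau y^{(t)}_i=f^{(t)}_i$. The sum $\gamma(x)=\sum_{i\ne j}x_ix_j\langle\Pi_i,\Pi_j\rangle$ has no square terms. Hence $\gamma(f^{(t)})=\E_\tau\gamma(y^{(t)})$, and by Jensen's inequality
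\[
\max_t|\gamma(f^{(t)})|^p\le\E_\tau\max_t|\gamma(y^{(t)})|^p .
\]
Now fix $\tau$, and reveal the column $\Pi_i$ at time $\tau_i$. At time $t$, either nothing changes, or one new item $i$ enters and $\gamma$ changes by $2f^{(m)}_i\langle\Pi_i,\Pi y^{(t-1)}\rangle$. This has mean zero given the earlier columns. So $\gamma(y^{(t)})$ is a martingale, and its last value is $\gamma(f^{(m)})$ for every $\tau$. Apply Doob's inequality and average over $\tau$.
\end{proof}

For the fully random \CS, equation~\eqref{eq:error} gives $\E\gamma(x)^2=\frac2k\sum_{i\ne j}x_i^2x_j^2\le\frac2k\|x\|_2^4$. Taking $p=2$, we obtain Theorem~\ref{thm:CS} for this version of the sketch with the constant $8$ in place of $676$. Theorem~\ref{thm:doob} applies equally to the fully random \AMS{} sketch. It does need independent columns, which is why Theorem~\ref{thm:main} rests on Section~\ref{sec:weak}.

\begin{remark}
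Writing a monotone function as an average of step functions is a standard device, though we have not seen it used for tracking. The nearest argument we know is the Gaussian comparison of~\cite{BCIW16}, which concerns linear forms.
\end{remark}

\section{Strong tracking}\label{sec:strong}

For completeness we include the known reduction from strong to weak tracking~\cite{BCI+17,BDN17}.

\begin{proof}[Proof of Corollary~\ref{cor:strong}]
Group the times $t\in[m]$ by the value of $\lfloor\log_2\|f^{(t)}\|_2^2\rfloor$. Since $1\le\|f^{(t)}\|_2^2\le m^2$, there are at most $J=1+2\log_2m$ groups. Run the algorithm of Theorem~\ref{thm:main} with parameters $(\eps/2,\delta/J)$, and apply its guarantee to each prefix that ends at the last time $u$ of a group. With probability at least $1-\delta$, all these guarantees hold. The error at any time $t$ in the group of $u$ is then at most $\frac\eps2\|f^{(u)}\|_2^2\le\eps\|f^{(t)}\|_2^2$.
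\end{proof}

\section{Conclusion}\label{sec:conclusion}

Weak tracking by \CS{} follows from a fourth moment and a single cut of the stream. With independent columns, it follows from the one-shot variance and Doob's inequality. Our proof uses $8$-wise independence only in Lemma~\ref{lem:moment}, whereas one-shot estimation needs only $4$-wise independent signs. We do not know whether these also suffice for weak tracking with $O(\eps^{-2})$ rows. The corresponding question for \AMS{} is raised in~\cite{Nar18}.

\appendix

\section{Implementing the sketch}\label{app:impl}

Everything here is standard. If $k\ge n$, take $h$ to be the identity. Otherwise fix a prime $q\in(n,2n]$ and let $h(i)=1+(((ai+b)\bmod q)\bmod k)$, where $a\ne0$ and $b$ are independent uniform residues modulo $q$. Two distinct items then collide with probability at most $1/k$~\cite{CW79}.

For the signs, identify $[n]$ with a subset of a field of characteristic two and size at most $2n$. Draw a uniformly random polynomial $P$ of degree at most $7$ over this field, and let the first bit of $P(i)$ determine $\sigma_i$. These signs are uniform and $8$-wise independent~\cite{WC81}. Both functions are stored in $O(1)$ words and evaluated with $O(1)$ arithmetic operations, field operations included.

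The algorithm keeps the $k$ counters $c=\Pi f^{(t)}$ and the number $Z=\|c\|_2^2$, all initially zero. When item $i$ arrives, it performs
\[
Z\leftarrow Z+2\sigma_ic_{h(i)}+1,\qquad c_{h(i)}\leftarrow c_{h(i)}+\sigma_i ,
\]
in this order, and outputs $Z$. These are integers of absolute value at most $m^2$, so the sketch occupies $O(k)$ words and an update takes $O(1)$ time.

\end{document}
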